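\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\title[Amicable triples and linear patterns]{Infinitely many amicable triples, and linear patterns in the values of $\sigma$ and $\varphi$}
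\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are infinitely many amicable triples. More precisely, for every $k\ge3$ the system
\[
 \sigma(a_1)=\dots=\sigma(a_k)=a_1+\dots+a_k
\]
has $x^{k-1-o(1)}$ solutions in distinct integers up to $x$. We also prove that $\sigma$ and $\varphi$ are each constant on arbitrarily long arithmetic progressions. Along any pairwise nonproportional linear forms in $d$ variables that are positive at a common point, the values of $\varphi$ realize any prescribed rational ratios $x^{d-o(1)}$ times. The same holds for $\sigma$, apart from a possible obstruction in a group of order at most four. The proofs start from the recent theorem that many shifted primes are smooth. The main steps are a power-saving estimate for Gowers norms of Dirichlet convolutions and a construction of multipliers that remove the local biases of a fibre.
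\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma$ for the sum-of-divisors function and $\varphi$ for Euler's function. Following Dickson \cite{Dickson}, distinct positive integers $a_1,\dots,a_k$ form an \emph{amicable $k$-tuple} if
\[
 \sigma(a_1)=\dots=\sigma(a_k)=a_1+\dots+a_k.
\]
An example is $(1980,2016,2556)$. Let $A_k(x)$ count the amicable $k$-tuples with entries at most $x$. The last entry is determined by the others, so $A_k(x)\le x^{k-1}$. We show that this is the true exponent for every $k\ge3$.

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$ we have $A_k(x)=x^{k-1-o(1)}$. In particular, there are infinitely many amicable triples.
\end{theorem}

The same method treats any system of linear forms of finite complexity.

\begin{theorem}[Linear patterns]\label{thm:patterns}
Let $F$ be $\sigma$ or $\varphi$, and let $t\ge3$. There is a homomorphism $\lambda$ from $\Q_{>0}$ to an abelian group of order at most $4$, trivial when $F=\varphi$, for which the following holds. Let $L_1,\dots,L_t$ be pairwise nonproportional integer linear forms in $d$ variables, and let $r_1,\dots,r_t\in\Q_{>0}$. Suppose that at some $z_0\in\Z^d$ all the $L_i$ are positive and $\lambda(F(L_i(z_0))/r_i)$ is independent of $i$. Then there are $x^{d-o(1)}$ points $z\in\Z^d\cap[-x,x]^d$ at which all the $L_i$ are positive and
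\begin{equation}\label{eq:pattern}
 \frac{F(L_1(z))}{r_1}=\dots=\frac{F(L_t(z))}{r_t}.
\end{equation}
\end{theorem}

Any solution of \eqref{eq:pattern} can serve as $z_0$. So the system has either no solution or $x^{d-o(1)}$ solutions, and for $\varphi$ the only requirement is positivity.

\begin{corollary}\label{cor:patterns}
Let $F$ be $\sigma$ or $\varphi$.
\begin{enumerate}
\item For each $k\ge3$, the function $F$ is constant on $x^{2-o(1)}$ arithmetic progressions of length $k$ in $[1,x]$.
\item Every partition regular system of homogeneous linear equations has a solution inside one fibre of $F$, in which two variables are equal only if the system forces them to be.
\item For each $d\ge2$ there are $x^{d-o(1)}$ tuples of positive integers $a_1,\dots,a_d\le x$ such that $F(\sum_{i\in I}a_i)=\sum_{i\in I}F(a_i)$ for every nonempty set $I$ of indices.
\end{enumerate}
\end{corollary}

Graham, Holt and Pomerance \cite{GHP} obtained arbitrarily long progressions with constant $\varphi$ under the prime $k$-tuples conjecture. Part (iii) with $d=2$ and $F=\sigma$ is the equation of Erd\H os Problem 1061. That problem was our starting point: Li \cite{Li} showed that the number of solutions grows faster than $x(\log x)^R$ for every $R$, using prime points on a split quadric. We know of no earlier proof that there are infinitely many amicable triples.

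\begin{remark}[Binary problems]
Erd\H os's heuristic predicts $A_2(x)=x^{1-o(1)}$; see Pollack \cite{PollackAm}. We prove nothing about amicable pairs or about $\sigma(n)=\sigma(n+1)$. In both problems the linear parts of the forms are proportional.
\end{remark}

Put $\kappa=1$ if $F=\sigma$ and $\kappa=-1$ if $F=\varphi$, so that $F(p)=p+\kappa$. All the results above depend on the following input.

\begin{theorem}[Smooth shifted primes \cite{OpenAI,LZ}]\label{thm:smooth}
For every fixed $\delta>0$ there are $y^{1-o(1)}$ primes $p\le y$ such that $p+\kappa$ has no prime factor exceeding $y^\delta$.
\end{theorem}

The case $\kappa=-1$ is due to OpenAI \cite{OpenAI}. Li and Zhuang \cite{LZ} check that the same argument, with a change of sign, gives $\kappa=1$. Both sources are recent preprints, and we use only the displayed statement. The other substantial input is Maynard's theorem on prime clusters, stated in Section~\ref{sec:mult}.

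Several ideas come from earlier work. The passage from smooth shifted primes to large fibres is Erd\H os's \cite{Erdos}, and we combine it with the spread families of \cite{ALWZ}. Section~\ref{sec:gowers} is a degree-lowering argument in the spirit of Peluse and Prendiville \cite{PP}; see also \cite{GrT}. Its qualitative counterpart for multiplicative functions is due to Frantzikinakis and Host \cite{FH}. Linear equations in the full set of smooth numbers are treated by Harper \cite{Harper} and by Matthiesen and Wang \cite{MW}. Pollack \cite{PollackFib} and Ford \cite{Ford} used bounded prime gaps to produce equal values of $\sigma$ and $\varphi$. Lemma~\ref{lem:four} is modelled on Elliott's study of the group generated by shifted primes \cite{Elliott}.

A set of primes is \emph{thin} if it has $O(Z^{1-c})$ elements up to $Z$ for some $c>0$. An integer is \emph{free of} a set of primes if none of them divides it. We write $e(\theta)=\exp(2\pi i\theta)$, $c_k$ for Ramanujan's sum, $[m_1,\dots,m_t]$ for a least common multiple, and $(n,B^\infty)$ for the largest divisor of $n$ composed of primes dividing $B$. The function $F$ and the integer $t\ge3$ are fixed. In the counting argument, each parameter below may depend on those to its left:
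\[
 q_0\longrightarrow(\cP_0,\eps_0)\longrightarrow B\longrightarrow\eps\longrightarrow\eta\longrightarrow j_1\longrightarrow Y_0\longrightarrow(q,T)\longrightarrow\eps_1\longrightarrow X.
\]

\section{Large fibres at every scale}

\begin{lemma}[Spread fibres]\label{lem:fibres}
Let $0<\eta<\eps<1/10$, let $B\ge1$, and let $\cP_0$ be thin. Put $\ell_j=(1+\eps)^j$. For all large $j$ there are a set $\mathcal Q_j$ of primes exceeding $\ell_j$, a set $\mathcal A_j$ of squarefree products of these primes, and an integer $N_j$, such that:
\begin{enumerate}
\item the $\mathcal Q_j$ are pairwise disjoint, and their union is thin and disjoint from $\cP_0$;
\item $F(a)=N_j$ and $\sum_{p\mid a}1/p\le1/\ell_j$ for every $a\in\mathcal A_j$;
\item $|\log N_j-\ell_j|\le\eta\ell_j$, $|\mathcal A_j|\ge N_j^{1-\eta}$, and $(N_j,B^\infty)\le N_j^\eta$;
\item each $l\ge1$ divides at most $l^{-1+\eta}|\mathcal A_j|$ elements of $\mathcal A_j$.
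\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\eta^2/10$, $\ell=\ell_j$ and $y=\ell^{1/\delta}$. Choose $\lfloor y^{1-\delta}\rfloor$ primes $p\in(y^{1-\delta/2},y]$, outside $\cP_0$ and the earlier sets, such that $p+\kappa$ is $\sqrt\ell$-smooth and $(p+\kappa,B^\infty)\le y^\delta$. Theorem~\ref{thm:smooth} allows this, because the conditions other than smoothness exclude only $O(y^{1-c})$ primes. These primes form $\mathcal Q_j$. The values of $y$ grow geometrically, so (i) holds.

Let $k=\lfloor\ell/\log y\rfloor$. The products of $k$ distinct primes of $\mathcal Q_j$ are at most $\exp\ell$, and there are at least $(|\mathcal Q_j|/k)^k\ge y^{(1-2\delta)k}$ of them. Their $F$-values are $\sqrt\ell$-smooth, so there are at most $(3\ell)^{\sqrt\ell}$ such values. Hence $F$ is constant on a set $\mathcal A$ of at least $\exp((1-3\delta)\ell)$ products.

Choose $D$ to maximize $D^{1-\eta}\#\{a\in\mathcal A:D\mid a\}$, and put $\mathcal A_j=\{a/D:a\in\mathcal A,\ D\mid a\}$. Maximality gives (iv). It also gives
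\[
 D^{-1+\eta}\exp((1-3\delta)\ell)\le|\mathcal A_j|\le D^{-1}\exp\ell.
\]
Thus $\log D\le3\delta\ell/\eta$ and $|\mathcal A_j|\ge\exp((1-\eta/2)\ell)$. The function $F$ takes one value $N_j$ on $\mathcal A_j$, and $\sum_{p\mid a}1/p\le ky^{-1+\delta/2}\le1/\ell$. In particular $N_j=a(1+O(1/\ell))$. Finally $(N_j,B^\infty)\le y^{\delta k}$. This proves (ii) and (iii).
\end{proof}

\section{Gowers norms of Dirichlet convolutions}\label{sec:gowers}

For a finitely supported $f:\Z\to\mathbb C$, put $\Delta_hf(x)=f(x+h)\overline{f(x)}$, iterated when $h$ is a vector. Write
\[
 \|f\|_{U^s}^{2^s}=\sum_{x\in\Z}\sum_{h\in\Z^s}\Delta_hf(x),\qquad
 \widehat f(\theta)=\sum_xf(x)e(\theta x).
\]
The symbol $*$ denotes Dirichlet convolution. Let $\mathfrak M(R,V)$ be the set of $\theta\in[0,1)$ with $\|r\theta\|\le R/V$ for some integer $1\le r\le R$.

\begin{lemma}[Lowering the degree]\label{lem:lower}
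For each $s\ge2$ there is a constant $C$ such that the following holds. Let $0<\delta\le1/2$ and $U\ge\delta^{-C}$. Let $\alpha$ and $\beta$ be supported on $[U,4U]$ and $[1,V]$ respectively, and suppose that $\alpha$, $\beta$ and $f=\alpha*\beta$ are bounded by $1/\delta$. If $\|f\|_{U^s}^{2^s}\ge\delta(UV)^{s+1}$, then
\begin{equation}\label{eq:lower}
 \sum_{k\in\Z^{s-2}}|\widehat{\Delta_k\beta}(\theta)|^2\ge U^{-C}V^s
\end{equation}
for some $\theta\in\mathfrak M(U^C,V)$. For $s\ge3$ it follows that $\|\beta\|_{U^{s-1}}^{2^{s-1}}\ge U^{-C}V^s$.
\end{lemma}

\begin{proof}
The symbols $\lesssim$ and $\gtrsim$ hide factors $\delta^{O_s(1)}$. Put $N=UV$ and $f_{u,a}(v)=f(a+uv)$, and define
\[
 \langle g;g'\rangle=\sum_{k\in\Z^{s-2}}\int_0^1|\widehat{\Delta_kg}(\theta)|^2\,|\widehat{\Delta_kg'}(\theta)|^2\,d\theta.
\]
This is the Gowers inner product with $g$ on the face $\omega_s=0$ of $\{0,1\}^s$ and $g'$ on the opposite face. By Cauchy--Schwarz in the first $s-1$ directions, the Gowers inner product of any family $(g_\omega)$ is at most $\prod_{\omega'}\langle g_{\omega'0};g_{\omega'1}\rangle^{1/2^{s-1}}$ in absolute value.

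In $\|f\|_{U^s}^{2^s}$, expand the convolution at the vertex $0$. Write $x=uv$ and $h=b+uk$ with $b\in[0,u)^s$. The sum over $v$ and $k$ is then a Gowers inner product with $\beta$ at $0$ and $f_{u,\omega\cdot b}$ at each $\omega\ne0$. All these functions are supported on intervals of length $O(V)$. Keep the factor with $\omega'=0$, bound the others trivially, and apply H\"older's inequality. This gives
\begin{equation}\label{eq:massG}
 \sum_k\int_0^1|\widehat{\Delta_k\beta}(\theta)|^2G(k,\theta)\,d\theta\gtrsim V^{s+1},\qquad
 G(k,\theta)=\E_{U\le u\le4U}\E_{0\le a<u}|\widehat{\Delta_kf_{u,a}}(\theta)|^2.
\end{equation}
Here $G\lesssim V^2$ and $\sum_k\int|\widehat{\Delta_k\beta}|^2\lesssim V^{s-1}$. So the pairs $(k,\theta)$ with $G(k,\theta)\gtrsim V^2$ contribute $\gtrsim V^{s-1}$ to $\sum_k\int|\widehat{\Delta_k\beta}|^2$. We claim that every such pair has $\theta\in\mathfrak M(U^{O(1)},V)$. That set has measure at most $U^{O(1)}/V$, so the claim implies \eqref{eq:lower}.

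Fix such a pair. Say that a function has \emph{type} $(q,\xi)$ if it equals $\1_J(x)c(x)e(\xi x)$, where $J$ is an interval and $c$ is $q$-periodic with $|c|\le1$. Translation preserves the type. A function of type $(q,\xi)$ times the conjugate of one of type $(q',\xi')$ has type $(qq',\xi-\xi')$.

Put $l=2^{s-2}$ and $x=a+uv$. The lower bound for $G(k,\theta)$ gives functions $E_u$ of type $(u,\theta/u)$ such that
\[
 \sum_{U\le u\le4U}\Bigl|\sum_xE_u(x)\prod_{i=1}^lg_i(x+m_iu)\Bigr|\gtrsim UN.
\]
Here each $g_i$ is $f$ or $\overline f$, and the $m_i$ are the integers $\omega\cdot k$. Absorb the phases into $E_u$, replace $x$ by $x-m_lu$, and remove $g_l$ by Cauchy--Schwarz over $x\in[1,4N]$. We obtain
\[
 \sum_h\sum_u\Bigl|\sum_xE_{u,h}(x)\prod_{i<l}(\Delta_{(m_i-m_l)h}g_i)(x+(m_i-m_l)u)\Bigr|\gtrsim U^2N,
\]
where $E_{u,h}$ is supported in $[1,4N]$ and has type $(u(u+h),\theta/(u+h)-\theta/u)$. For each $h$ this sum has the previous shape, with one factor fewer. After $l$ such steps,
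\[
 \sum_{u,h_1,\dots,h_l}\Bigl|\sum_xE_{u,h}(x)\Bigr|\gtrsim U^{l+1}N.
\]
Now all the numbers $u+\omega\cdot h$, for $\omega\in\{0,1\}^l$, lie in $[U,4U]$. The function $E_{u,h}$ is supported in $[1,4N]$ and has type $(q,r\theta/q)$, where
\[
 q=\prod_\omega(u+\omega\cdot h),\qquad r=q\sum_\omega\frac{(-1)^{l-|\omega|}}{u+\omega\cdot h}\in\Z.
\]
Terms with some $h_i=0$ contribute $O(U^lN)$, which is negligible because $U\ge\delta^{-C}$. Hence some term with all $h_i\ne0$ is $\gtrsim N$. For this term $r\ne0$, since the $l$th derivative of $1/y$ has constant sign on $y>0$. Summing a geometric series in each class modulo $q$ gives $\|r\theta\|\lesssim q/N$. Both $q$ and $|r|$ are $U^{O(1)}$, which proves the claim.

For $s\ge3$, the left side of \eqref{eq:lower} equals $\sum_he(\theta h)\|\Delta_h\beta\|_{U^{s-2}}^{2^{s-2}}$. This is at most $\|\beta\|_{U^{s-1}}^{2^{s-1}}$.
\end{proof}

Applying the lemma for $s=t,t-1,\dots,2$ gives the form we need.

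\begin{corollary}\label{cor:gowers}
There is $C=C(t)$ such that the following holds. Let $0<\delta\le1/2$, $U_t\ge\delta^{-C}$, and $U_{s-1}\ge U_s^C$ for $3\le s\le t$. Let $\alpha_s$ be supported on $[U_s,4U_s]$ and $\beta$ on $[1,V]$. Suppose that $\beta$, each $\alpha_s$, and each $\alpha_s*\dots*\alpha_2*\beta$ are bounded by $1/\delta$. Put $R=U_2^C$. If $|\widehat\beta|<V/R$ on $\mathfrak M(R,V)$, then
\[
 \|\alpha_t*\dots*\alpha_2*\beta\|_{U^t}^{2^t}<\delta(U_t\cdots U_2V)^{t+1}.
\]
\end{corollary}

\section{Multipliers from prime clusters}\label{sec:mult}

The fibres in Lemma~\ref{lem:fibres} may be badly distributed in residue classes and in short intervals. We now construct multipliers that correct this.

We use Maynard's theorem \cite[Theorem 3.1]{Maynard} in the following form. There is $K_0=K_0(t)$ such that, for any fixed admissible set of $K_0$ distinct integer linear polynomials with positive leading coefficients, at least $t+2$ of them are prime at $\gg Z/(\log Z)^{K_0}$ integers in $[Z,2Z]$.

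\subsection{Words}

A tuple $(v_0,\dots,v_t)$ of distinct positive integers is \emph{rich at scale $Z$} for the class $b\bmod q$ if at least $Z/(\log Z)^{K_0+1}$ integers $u\in[Z,2Z]$ in that class make every $v_cu-\kappa$ prime. It is \emph{rich} if this happens for an unbounded set of $Z$.

Take any $K_0$ distinct positive integers $v$ with $(vb-\kappa,q)=1$. The polynomials $v(qn+b)-\kappa$ are admissible, since for $p\nmid q$ we can make $p\mid qn+b$. So some $t+2$ of the integers $v$ have the property that any $t+1$ of them, in any order, form a rich tuple.

A \emph{word modulo $q$} is a finite list of rich tuples, each with its class. To evaluate a word, choose one $u$ for each tuple, in such a way that all the resulting primes are distinct. For $0\le c\le t$, \emph{column $c$} is the product over the list of the primes $v_cu-\kappa$. The primes can be taken arbitrarily large and outside any thin set. Since $F(v_cu-\kappa)=v_cu$, the word alone determines the residues of the columns and the ratios of their $F$-values. Put $\cU_q=(\Z/q\Z)^\times\times\Q_{>0}$.

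\begin{lemma}[Bounded index]\label{lem:words}
There are a multiple $q_0$ of $18$ and a subgroup $H\le\cU_{q_0}$ of finite index with the following property. Suppose that $q_0\mid q$ and that $(g_c,r_c)\in\cU_q$ reduces into $H$ for each $0\le c\le t$. Then some word modulo $q$ has columns $w_c\equiv g_c\pmod q$ with $F(w_c)/r_c$ independent of $c$.
\end{lemma}

\begin{proof}
Let $\Gamma_q\subseteq\cU_q^{t+1}$ be the semigroup generated by the elements $((v_cb-\kappa,v_c))_c$ coming from rich tuples and the diagonal elements $((1,r))_c$. It is invariant under permutations. The product of all cyclic shifts of an element is diagonal, and some power of that product has residue $1$. Hence $\Gamma_q$ is a group. Put
\[
 H_q=\{h\in\cU_q:(h,1,\dots,1)\in\Gamma_q\},
\]
so that $H_q^{t+1}\subseteq\Gamma_q$. Comparing two rich tuples that differ only in their first entry, we see that among any $K_0$ integers $v$ as above there are $v\ne v'$ with
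\[
 \Bigl(\frac{vb-\kappa}{v'b-\kappa},\frac v{v'}\Bigr)\in H_q.
\]
Taking $b=0$ and clearing denominators shows that the image of $\Q_{>0}$ in $\cU_q/H_q$ has fewer than $K_0$ elements. Taking $b=1$ shows that the quotient by this image also has fewer than $K_0$ elements. So $H_q$ has index less than $K_0^2$.

If $q\mid q'$, then $H_{q'}$ lies in the preimage of $H_q$. Choose $q_0$ divisible by $18$ for which the index is maximal. Then $H_q$ is the full preimage of $H=H_{q_0}$ whenever $q_0\mid q$.
\end{proof}

\subsection{The obstruction group}

\begin{lemma}[Fixed multipliers]\label{lem:fixed}
There are a finite abelian group $\cG$, a homomorphism $\pi:(\Z/q_0\Z)^\times\to\cG$, a surjective homomorphism $\lambda:\Q_{>0}\to\cG$, and a thin set $\cP_*$ containing the primes of $q_0$, such that:
\begin{enumerate}
\item $\pi(E)+\lambda(F(E))=0$ for every $E$ free of $\cP_*$.
\item Let $(g_i,r_i)\in\cU_{q_0}$, for $1\le i\le t$, have $\pi(g_i)+\lambda(r_i)$ independent of $i$. Let $\cP$ be thin and $s_1,\dots,s_t\ge0$. Then there are pairwise coprime integers $E_i\equiv g_i\pmod{q_0}$, free of $\cP$, with $F(E_i)/r_i$ independent of $i$ and $F(E_i)/E_i$ arbitrarily close to $\exp(\kappa s_i)$.
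\end{enumerate}
\end{lemma}

\begin{proof}
For $(E,q_0)=1$, define the \emph{class} of $E$ to be the image of $(E,F(E))$ in $\cG_1=\cU_{q_0}/H$. Classes add over coprime products. Let $\cG_0$ consist of the classes that, for every thin set, contain an integer free of that set. This is a subgroup. Put $\cG=\cG_1/\cG_0$, with the natural maps $\pi$ and $\lambda$. Each of the finitely many classes outside $\cG_0$ is excluded by some thin set, which gives (i). By (i) and Dirichlet's theorem, the image of $\pi$ lies in that of $\lambda$. So $\lambda$ is surjective.

For (ii), rescale the $r_i$ so that $\pi(g_i)+\lambda(r_i)=0$. Choose pairwise coprime $E_i'$ in the classes of $(g_i,r_i)$, free of $\cP$ and of all primes below a large bound. By deleting unitary divisors of class zero, we may assume that each $E_i'$ has fewer than $|\cG_1|$ distinct prime factors. Then $F(E_i')/E_i'$ is as close to $1$ as we wish.

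Some class contains primes outside $\cP$ whose reciprocals have divergent sum. A product of $|\cG_1|$ of them has class zero. Multiplying the $E_i'$ by such products of new large primes brings $F(E_i')/E_i'$ close to $\exp(\kappa s_i)$. Finally $(g_i/E_i',\,r_i/F(E_i'))\in H$. Multiply $E_i'$ by column $i$ of the word from Lemma~\ref{lem:words}, evaluated at very large primes.
\end{proof}

\begin{lemma}[Size of the obstruction]\label{lem:four}
If $F=\varphi$, then $\cG=0$. If $F=\sigma$, then $|\cG|\le4$.
\end{lemma}

\begin{proof}
Let $F=\varphi$. Lemma~\ref{lem:fixed}(i) for $p$ and $p^2$ gives $\lambda(p-1)=\lambda(p)=-\pi(p)$ when $p\notin\cP_*$. Choose $y$ so large that the elements of $\cP_*$ above $y$ have reciprocal sum less than $1/100$. Let $n$ be any positive multiple of $q_0\,y!$, and let $(c,n)=1$. There is a prime $p\equiv1+cn\pmod{n^2}$, outside $\cP_*$, for which $(p-1)/n$ is free of $\cP_*$. Indeed, among such primes up to $Z$, the Brun--Titchmarsh inequality handles divisors from $\cP_*$ below $\sqrt Z$, and thinness handles the larger ones. For this prime,
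\[
 0=-\pi(p)=\lambda(p-1)=\lambda(n)-\pi(c).
\]
Taking $c=1$ shows that $\lambda$ vanishes on all multiples of $q_0\,y!$. Hence $\lambda=0$.

Let $F=\sigma$. Then $\lambda(p+1)$ is constant on the primes $p\equiv-1\pmod{q_0}$ outside $\cP_*$. Choose positive integers $a_g\le A$ with $\lambda(a_g)=g$ for each $g\in\cG$. Fix a large integer $y>q_0$, let $Z\to\infty$, and put $R=\lfloor\log Z\rfloor^2$. Let $\mathcal N$ be a largest level set of $\lambda$ in $[1,R]$, and put
\[
 \mathcal V=\{q_0\,y!\,a_gn:g\in\cG,\ n\in\mathcal N\}.
\]
Then $|\mathcal V|\ge R$, and $\lambda$ takes each of its values equally often on $\mathcal V$. Define
\[
 N(u)=\log Z\sum_{v\in\mathcal V}\frac{\varphi(v)}v\,\1[vu-1\text{ is a prime outside }\cP_*].
\]
The Siegel--Walfisz theorem gives $\sum_{u\le Z}N(u)\sim|\mathcal V|Z$.

In $\sum_{u\le Z}N(u)^2$, only pairs with $\lambda(v)=\lambda(v')$ occur. The diagonal contributes $o(|\mathcal V|^2Z)$. For $v\ne v'$, sift the numbers $v'u-1$ for which $vu-1$ is prime. By the Bombieri--Vinogradov theorem this sequence has level $Z^{1/2-o(1)}$, uniformly for $v,v'\ll(\log Z)^2$. Selberg's sieve therefore gives at most $4+o(1)$ times the Hardy--Littlewood prediction, as for twin primes \cite[Chapter 3]{HR}. So the pair contributes at most
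\[
 (4+o(1))Z\prod_{p>y,\ p\mid v-v'}\frac p{p-1}.
\]
Since $\sum_{n\le AR}\bigl(\prod_{p>y,\,p\mid n}p/(p-1)-1\bigr)\ll AR/y$, Cauchy--Schwarz gives $1\le4/|\cG|+O(A/y)$. Now let $y\to\infty$.
\end{proof}

\subsection{Random multipliers}

Put $c_0=1/(4t+4)$.

\begin{lemma}[Adjustable multipliers]\label{lem:random}
Let $y_0\ge10$. There are a thin set $\cP_0$ of primes above $y_0$ with reciprocal sum at most $1$, a number $\eps_0>0$, and a point $s^0\in\R^t$ with $|s_i^0|+4\eps_0\le1/y_0$, for which the following holds.

Let $q_0\mid q$, let $\eps_1>0$, and let $\cP_1$ be thin and disjoint from $\cP_0$. There is a random pair $(W,M_0)$ of positive integers, with finitely many outcomes, such that $q\mid M_0$, the integer $W$ is squarefree and free of $\cP_1$, every prime factor of $(W,q)$ lies in $\cP_0$, and
\begin{equation}\label{eq:diffuse}
 \Pr(l\mid W)\le l^{-c_0}\qquad(l\ge1).
\end{equation}
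In every outcome, for each $s$ with $|s-s^0|_\infty\le4\eps_0$ and all units $\gamma_1,\dots,\gamma_t$ modulo $q$ that are $1$ modulo $q_0$, there are $w_i=w_i'w_i''$ with
\[
 w_1\cdots w_t\mid W,\qquad F(w_i)=M_0,\qquad|\log(w_i/M_0)-s_i|\le\eps_1,\qquad w_i''\equiv\gamma_i\pmod q.
\]
The factor $w_i'$ is independent of $\gamma$, is $1$ modulo $q_0$, and has all its prime factors in $\cP_0$.
\end{lemma}

\begin{proof}
We evaluate words at random. For a tuple that is rich at a large scale $Z$, discard the $u$ that produce a forbidden prime. Then select $\lceil Z^{1/2}\rceil$ of the remaining $u$ in one interval of length $Z^{3/4}$. Call this selection a \emph{layer}. Different layers will use disjoint sets of primes. Draw one $u$ uniformly from each layer, independently, and let $W$ be the product of all the primes drawn. An integer $l>1$ divides the contribution of one layer with probability at most $(t+1)Z^{-1/2}$, and only if $l\ll Z^{t+1}$. This gives \eqref{eq:diffuse} when the scales are large.

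\emph{Adjusting the size.} For each $k\ge k_1$, with $k_1$ large, choose a tuple from $\{1,\dots,K_0\}$ that is rich at scale $k^{10}$ for $0\bmod q_0$. There are finitely many such tuples, so for large $k_1$ each chosen tuple is rich. Let the $k$th word consist of its $t+1$ cyclic shifts. Put the first layer at scale $k^{10}$. Put the others at scales above $k^{20}$, arranging that these larger scales form a lacunary sequence as $k$ varies. The layers use $O(Z^{3/5})$ primes up to $Z$. They can therefore be selected successively with disjoint sets of primes, and these primes form $\cP_0$.

The columns of the $k$th word have a common $F$-value $F_k$ and are all congruent to $(-\kappa)^{t+1}$ modulo $q_0$. If $u$ is drawn from the first layer, then
\[
 \log(\text{column }c/F_k)=-\frac\kappa{v_cu}+O(k^{-20}),
\]
and this varies by $O(k^{-12})$ between outcomes. The integer $w_i'$ receives column $i$, except that it may receive column $0$ instead when $k\equiv i\pmod t$. The logarithms of the two options differ by $\xi_k\asymp k^{-10}$.

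Within a class of $k$ modulo $t$, each $\xi_k$ is smaller than the sum of the later terms. So the greedy algorithm represents every point of $[0,\sum\xi_k]$ as a subsum. The limiting values of $\log(w_i'/F(w_i'))$ thus fill an interval of length $\asymp k_1^{-9}$. Its endpoints are $O(k_1^{-9})$ and vary by $O(k_1^{-11})$ between outcomes. This provides $s^0$ and $\eps_0$. Given $\eps_1$, we retain only a long initial segment consisting of an even number of these words.

\emph{Adjusting the residues.} For each $i$ and each unit $h$ modulo $q$ with $h\equiv1\pmod{q_0}$, Lemma~\ref{lem:words} gives a word whose columns have equal $F$-values and residues $(h,1,\dots,1)$. From this word $w_j''$ receives column $j$, except that $w_i''$ receives column $0$ if $h=\gamma_i$. To ensure $q\mid M_0$, add a word containing twice each cyclic shift of a tuple rich for $0\bmod q$. Place all these layers at very large scales, avoiding $\cP_0\cup\cP_1$. They then change $\log(w_i/F(w_i))$ by less than $\eps_1/2$. No choice of columns affects the common value $M_0=F(w_i)$.
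\end{proof}

\section{Counting linear patterns in one fibre}\label{sec:count}

Fix $y_0$ and the objects of Lemma~\ref{lem:random}, and put
\[
 \cB=\{y\in\R_{>0}^t:|\log y_i-s_i^0|<\eps_0\text{ for all }i\}.
\]
Let $\dot\psi_1,\dots,\dot\psi_t$ be pairwise nonproportional integer linear forms of joint rank $d$ on $\Z^d$. Fix $\Delta_0\ge1$ and vectors $e_{ij}\in\Z^d$, for $i\ne j$, with
\begin{equation}\label{eq:eij}
 \dot\psi_i(e_{ij})=\Delta_0,\qquad\dot\psi_j(e_{ij})=0.
\end{equation}

\begin{proposition}[Counting in a fibre]\label{prop:count}
Let $B$ be a multiple of $q_0\Delta_0(2t)!$ that is free of $\cP_0$. Suppose that for each positive multiple $M$ of $B$ and each unit $g$ modulo $q_0$ we are given integer affine forms $\psi_i=\psi_i^{M,g}$, with linear parts $\dot\psi_i$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\psi_i(z)/M)_i\in\cB$ for some $z\in\R^d$;
\item for some $z\in\Z^d$, every $\psi_i(z)$ is coprime to $B$ and congruent to $g$ modulo $q_0$.
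\end{enumerate}
Let $\eps>0$ and let $x$ be large. Then for some $(M,g)$ with $M\le x$ and $(M,B^\infty)\le x^\eps$, at least $x^{d-\eps}$ points $z\in\Z^d$ satisfy
\[
 0<\psi_i(z)\le4M,\qquad(\psi_i(z),B)=1,\qquad F(\psi_i(z))=M\qquad(1\le i\le t).
\]
\end{proposition}

The proof occupies this section and the next. In it, $c>0$ and the constants in exponents $O(\eta)$ depend only on $t$.

\subsection{The weighted count}

Take $\eps$ small in terms of $t$, and $\eta$ small in terms of $\eps$ and $t$. Apply Lemma~\ref{lem:fibres}, fix a large $j_1$, and put $\cP_1=\bigcup_{j\ge j_1}\mathcal Q_j$. Let $\mathbf a_j$ be independent and uniform on $\mathcal A_j$, and set
\[
 \bn=\prod_{j_1\le j\le J}\mathbf a_j,\qquad X=\prod_{j_1\le j\le J}N_j,\qquad f(n)=n\Pr(\bn=n).
\]
Then $F(\bn)=X$, $(\bn,B)=1$, $|\log(\bn/X)|\le\eps_0$ and $f\le2X^\eta$. We let $J\to\infty$, and $o(1)$ refers to this limit. For large $J$ we have $N_J\ge X^{\eps/3}$. Whenever $N_{j_1}\le Y\le X^{\eps/6}$, at least $t+2$ of the $N_j$ with $j_1\le j\le J$ lie in $[Y,Y^2]$.

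Let $w$ be given by Lemma~\ref{lem:random}, with $B\mid q$ and $\eps_1\le1/10$, where $s$ and $\gamma$ are uniform and independent of each other and of $(W,M_0)$. Write $\E_w$ for the total expectation. Let $g$ be a most likely residue of $\bn$ modulo $q_0$. Put $M=M_0X$ and $\psi_i=\psi_i^{M,g}$.

The points $z$ with $w_i\mid\psi_i(z)$ for all $i$ form a lattice coset $\mathcal Z_w$ of index $w_1\cdots w_t$. On it put $\psi_i'=\psi_i/w_i$, and define
\[
 \Lambda_w(f)=\frac{w_1\cdots w_t}{M^d}\sum_{z\in\mathcal Z_w}\prod_{i=1}^tf(\psi_i'(z)).
\]
We shall choose $q$ and $\eps_1$, independently of $X$, so that
\begin{equation}\label{eq:goal}
 \E_w\Lambda_w(f)\gg1.
\end{equation}
Since $w$ takes finitely many values, this gives $\gg X^{d-t\eta}$ points of the required kind for some $w$. Also $(M,B^\infty)\ll X^\eta$, and consecutive values of $\log X$ have ratio at most $1+2\eps$. So \eqref{eq:goal} implies the proposition after renaming $\eps$.

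\subsection{A major-arc model}

Put $\delta=X^{-A\eta}$, with $A=A(t)$ large. Choose $t-1$ of the factors $\mathbf a_j$ so that the numbers $N_j/2$ can serve as $U_t,\dots,U_2$ in Corollary~\ref{cor:gowers} and are all $X^{O(\eta)}$. Let $\bu$ be their product, and put $\bv=\bn/\bu$.

Fix a smooth $\rho\ge0$ supported on $[-1,1]$ with integral $1$, and write $\rho(y)=\int\check\rho(\xi)e(\xi y)\,d\xi$. Given $10\le T\le X^{O(\eta)}$ and a set $\cD\subseteq[1,X^{O(\eta)}]$ of moduli, which may depend on $\bu$, put
\begin{equation}\label{eq:model}
 f_{\cD,T}(n)=\E\Bigl[T\rho\bigl(T\log(n/\bn)\bigr)\sum_{k\in\cD}c_k(n-\bn)\Bigr]\qquad(n\ge1).
\end{equation}
This function is supported in $[X/3,3X]$.

For a primitive character $\chi$ modulo $r$ and for $m\ge1$, define
\[
 G_{\chi,m}(n)=\sum_{l\mid(n,m)}\frac lm\,\mu(m/l)\overline\chi(m/l)\chi(n/l).
\]
Let $k=rm$. By M\"obius inversion, the sum of $\overline\chi(a)e(an/k)$ over the units $a$ modulo $k$ equals $mG_{\chi,m}(n)$ times the Gauss sum of $\overline\chi$. Orthogonality of characters then gives
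\[
 c_k(n-n')=\frac k{\varphi(k)}\sum_{rm=k}\ \sideset{}{^*}\sum_{\chi\bmod r}m\,G_{\chi,m}(n)\overline{G_{\chi,m}(n')}.
\]
Therefore
\begin{equation}\label{eq:expand}
 f_{\cD,T}(n)=\sum_{\chi,m}\int_\R\Phi(\chi,m,\tau)\,G_{\chi,m}(n)\,e(\tau\log(n/X))\,d\tau,
\end{equation}
where
\[
 \Phi(\chi,m,\tau)=\frac k{\varphi(k)}\,\check\rho(\tau/T)\,\E\Bigl[\1_{k\in\cD}\,m\overline{G_{\chi,m}(\bn)}\,e(-\tau\log(\bn/X))\Bigr].
\]

\begin{lemma}[Coefficient bound]\label{lem:coeff}
Uniformly in $X,\cD,T$ and $1\le m\le Y$,
\[
 \sum_{r\le Y}\ \sideset{}{^*}\sum_{\chi\bmod r}\int_{-Y}^Y|\Phi(\chi,m,\tau)|\,d\tau\ll Y^{20\eta}.
\]
The same holds with $\bn$ replaced by $\bv$.
\end{lemma}

\begin{proof}
We may assume $N_{j_1}\le Y\le X^{\eps/30}$. Indeed, larger moduli do not occur, and larger $|\tau|$ contribute $o(1)$ by the decay of $\check\rho$.

Write $\bn=\mathbf a\mathbf a'\mathbf c$, where $\mathbf a,\mathbf a'$ are two factors not used in $\bu$, with scales $N,N'\in[Y^4,Y^8]$. Consider the term $l\mid m$ in $mG_{\chi,m}$. It vanishes unless $l=l_1l_2l_3$, with the parts composed of primes available to $\mathbf a,\mathbf a',\mathbf c$ respectively. The expectation then factors. The part belonging to $\mathbf c$ is at most $l_3\Pr(l_3\mid\mathbf c)\le Y^\eta$, by Lemma~\ref{lem:fibres}(iv). The hybrid large sieve \cite{Gallagher} gives
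\[
 \sum_{r\le Y}\ \sideset{}{^*}\sum_\chi\int_{-Y}^Y\bigl|l_1\E\,\1_{l_1\mid\mathbf a}\,\chi(\mathbf a/l_1)e(\tau\log\mathbf a)\bigr|^2d\tau
 \ll\Bigl(Y^3+\frac N{l_1}\Bigr)\frac N{l_1}\bigl(l_1N^{\eta-1}\bigr)^2\ll Y^{16\eta}.
\]
The same bound holds for $\mathbf a'$. Cauchy--Schwarz and the divisor bound finish the proof.
\end{proof}

Let $R$ be as in Corollary~\ref{cor:gowers}, and put $Q=R^3$. Let $f^\sharp$ be \eqref{eq:model} with $T=Q$ and $\cD=\{k:k/(k,\bu)\le Q\}$.

\begin{lemma}[Replacement]\label{lem:replace}
For each $w$ we have $\Lambda_w(f)=\Lambda_w(f^\sharp)+o(1)$.
\end{lemma}

\begin{proof}
Put $\beta(v)=v\Pr(\bv=v)$, and define $\alpha_t,\dots,\alpha_2$ in the same way from the factors of $\bu$. Then $f=\alpha_t*\dots*\alpha_2*\beta$. Let $\beta^\sharp$ be \eqref{eq:model} with $\bv$ in place of $\bn$, with $T=Q$ and $\cD=[1,Q]$. Summing $e(\xi h)$ over those $\xi\in\Q/\Z$ for which $u\xi$ has denominator at most $Q$ gives
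\[
 u\1_{u\mid h}\sum_{k\le Q}c_k(h/u)=\sum_{k/(k,u)\le Q}c_k(h).
\]
Hence $f^\sharp=\alpha_t*\dots*\alpha_2*\beta^\sharp$.

Both $\beta$ and $\beta^\sharp$ are supported on $[V/9,V]$, where $V=3F(\bv)=X^{1-O(\eta)}$. On this interval $\sum_{m\le Q}\sum_{l\mid(v,m)}l/m\le X^{o(1)}$. So Lemma~\ref{lem:coeff} and the decay of $\check\rho$ give $|\beta^\sharp|\le Q^{O(\eta)}X^{o(1)}\le X^\eta$. By the divisor bound, every convolution formed from the $\alpha_s$ and one of $\beta$, $\beta^\sharp$, $\beta-\beta^\sharp$ is bounded by $X^{3\eta}$.

Let $\theta=a/r+\vartheta$, where $(a,r)=1$, $r\le R$ and $|\vartheta|\le R/V$. Open the Ramanujan sums in $\widehat{\beta^\sharp}(\theta)$ and apply Poisson summation. The weight is smooth on the scale $V/Q$, and each fraction other than $-a/r$ is at distance $\gg1/(QR)$ from $-\theta$. Thus
\[
 \widehat{\beta^\sharp}(\theta)=\E\Bigl[e(a\bv/r)\int Q\rho(Q\log(v/\bv))e(\vartheta v)\,dv\Bigr]+O(1)=\widehat\beta(\theta)+O(VR/Q).
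\]
Corollary~\ref{cor:gowers}, applied to $\beta-\beta^\sharp$, gives $\|f-f^\sharp\|_{U^t}^{2^t}\ll\delta X^{t+1}$.

Now use the generalized von Neumann inequality, which follows by translating along multiples of the $e_{ij}$ and applying Cauchy--Schwarz once for each $j\ne i$. For $1$-bounded functions $f_1,\dots,f_t$ on $[1,3X]$, it bounds the multilinear form of $\Lambda_w$ by $O_w\bigl((\|f_i\|_{U^t}^{2^t}/X^{t+1})^c\bigr)$ for each $i$. The bound is uniform in the constant terms of the forms. By telescoping, $\Lambda_w(f)-\Lambda_w(f^\sharp)\ll_wX^{3t\eta}\delta^c$. This is $o(1)$ when $A$ is large.
\end{proof}

\subsection{Truncating the singular series}

Fix a smooth $\rho_1$ supported on $[1/4,4]$ and equal to $1$ on $[1/3,3]$. Multiply \eqref{eq:expand} by $\rho_1(n/X)$ and substitute it into $\Lambda_w$. This gives
\begin{equation}\label{eq:series}
 \Lambda_w(f_{\cD,T})=\sum_{(\chi_i,m_i)_i}\int_{\R^t}\mathfrak S\,\mathfrak J\prod_{i=1}^t\Phi(\chi_i,m_i,\tau_i)\,d\tau+o(1).
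\end{equation}
Here $\mathfrak S$ is the mean of the periodic function $\prod_iG_{\chi_i,m_i}(\psi_i'(z))$ on $\mathcal Z_w$, and
\[
 \mathfrak J=M^{-d}\int_{\R^d}\prod_i\rho_1(\psi_i'(z)/X)\,e\bigl(\tau_i\log(\psi_i'(z)/X)\bigr)\,dz.
\]
To justify this, note that the period is $X^{O(\eta)}$. Replacing the sum by an integral in each residue class costs $O_w(X^{-1+O(\eta)}(1+|\tau|))$. The total mass of $(1+|\tau|)|\Phi|$ is trivially $X^{O(\eta)}$.

\begin{lemma}[Uniform tail]\label{lem:tail}
Let $r_i$ be the conductor of $\chi_i$. After applying $\E_w$, the terms of \eqref{eq:series} with $\max_i(r_i,m_i,|\tau_i|)>Y_0$ contribute $O(Y_0^{-c})$. The implied constant is independent of $X,\cD,T,q$ and $\eps_1$.
\end{lemma}

\begin{proof}
\emph{Norms of characters.} For primitive $\chi$ modulo $p^b$ and real $\tau$,
\begin{equation}\label{eq:chars}
 \|\chi\|_{U^t(\Z_p)}\ll p^{-cb},\qquad\|\rho_1(y)e(\tau\log y)\|_{U^t(\R)}\ll(1+|\tau|)^{-c}.
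\end{equation}
For $b=1$ this is Weil's bound, applied whenever the shifts $\omega\cdot h$ are distinct. For $b\ge2$, average over translations of $x$ by multiples of $p^{\lceil b/2\rceil}$. The average of $\Delta_h\chi(x)$ vanishes unless
\[
 \sum_\omega\frac{(-1)^{|\omega|}}{x+\omega\cdot h}\equiv0\pmod{p^{\lfloor b/2\rfloor}}.
\]
The numerator is a fixed nonzero polynomial, so this has probability $O(p^{-cb})$. The real norm is given by an oscillatory integral with a nonconstant analytic phase, so \cite[Chapter VIII, \S2]{Stein} applies. Since $w_iX\asymp M$, the generalized von Neumann inequality on $\R^d$ gives
\begin{equation}\label{eq:J}
 \mathfrak J\ll(1+\max_i|\tau_i|)^{-c}.
\end{equation}

\emph{Local factors.} Up to a constant of modulus one, $G_{\chi,m}$ is a product of $1$-bounded functions on the rings $\Z_p$ with $p\mid rm$. If $p^a\parallel m$ and $p^b\parallel r$, the factor at $p$ is
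\[
 \1_{p^a\mid n}\,\chi_p(n/p^a)\quad(b\ge1),\qquad\1_{p^a\mid n}-p^{-1}\1_{p^{a-1}\mid n}\quad(b=0).
\]
It has period $p^{a+b}$ and mean zero on each class modulo $p^{a+b-1}$. Accordingly $|\mathfrak S|=\prod_p|\mathfrak S_p|$.

Fix $p$, let $a_i,b_i$ be the exponents for index $i$, and let $p^\nu\parallel\Delta_0W$. By \eqref{eq:eij}, for $i\ne j$ the $p$-adic direction lattice of $\mathcal Z_w$ contains a vector $e_{ij}'$ that changes $\psi_i'$ by $p^\nu$ and fixes $\psi_j'$. If $p\nmid\Delta_0$, the $\psi_i$ are pairwise independent on $\Z_p^d$, so each $\psi_i'$ is uniform on $\Z_p$, even when $p\mid W$. Allowing constants to depend on $\Delta_0$, we obtain for every $i$
\begin{equation}\label{eq:loc1}
 \mathfrak S_p\ll p^{-a_i}.
\end{equation}

Suppose $b_i\ge1$. Restrict to $p^{a_i}\mid\psi_i'(z)$ and translate $z$ by $p^{a_i}\sum_{j\ne i}h_je_{ij}'$. The $j$th factor does not depend on $h_j$. So Cauchy--Schwarz bounds the average over $h$ by the $U^t$ norm of $\chi_{i,p}$ on a coset of $p^\nu\Z_p$. That norm is at most $p^\nu\|\chi_{i,p}\|_{U^t(\Z_p)}$, whence
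\begin{equation}\label{eq:loc2}
 \mathfrak S_p\ll p^{\nu-a_i-cb_i}.
\end{equation}

Next let $a=a_i$ be the largest of the $a_j$, and let $b$ be the largest of the $b_j$. If $a_j+b_j<a_i+b_i-\nu$ for all $j\ne i$, then averaging along $p^{a_i+b_i-1-\nu}e_{ij}'$ shows that $\mathfrak S_p=0$. Otherwise some $j\ne i$ has $a_j\ge a-b-\nu$. The pair $(\psi_i',\psi_j')$ has density at most $p^{2\nu}$ on $\Z_p^2$. In either case,
\begin{equation}\label{eq:loc3}
 \mathfrak S_p\ll p^{3\nu+b-2a}.
\end{equation}

\emph{Summation.} Consider the terms with $Y<\max_i(r_i,m_i,|\tau_i|)\le2Y$. Taking weighted geometric means with \eqref{eq:loc1} reduces the powers of $p^\nu$ in \eqref{eq:loc2} and \eqref{eq:loc3} to $O((p,W)^{c_0})$. By \eqref{eq:diffuse}, $\E_w(N,W)^{c_0}$ is at most the number of divisors of $N$. Hence, for each $i$,
\begin{equation}\label{eq:global}
 \E_w|\mathfrak S|\ll Y^\eta\min\Bigl\{\frac1{[m_1,\dots,m_t]},\ \frac{r_1\cdots r_t}{[m_1,\dots,m_t]^{1+c}},\ \frac{r_i^{-c}}{[m_i,m_1',\dots,m_t']}\Bigr\},
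\end{equation}
where $m_j'$ is the largest divisor of $m_j$ coprime to $r_i$. A given least common multiple arises from $O(Y^\eta)$ tuples. For fixed $r_i$, a given $m_j'$ arises from $O(Y^\eta)$ values $m_j\le2Y$. We sum using Lemma~\ref{lem:coeff}, in three cases.

First suppose that some $r_i\ge Y^{c/(2t)}$, and use the third bound. For fixed $(\chi_i,m_i,\tau_i)$, the sum over all other indices is $\ll Y^{O(\eta)}r_i^{-c}/m_i$. Summing over $\chi_i$ and $\tau_i$, and then over $m_i$, gives $Y^{O(\eta)-c^2/(2t)}$.

Next suppose that all $r_i<Y^{c/(2t)}$ and some $m_i>Y$. The second bound gives $Y^{O(\eta)-c/2}$.

In the remaining case some $|\tau_i|>Y$. The first bound and \eqref{eq:J} give $Y^{O(\eta)-c}$.

Since $\eta$ is small, the lemma follows by summing over dyadic $Y$.
\end{proof}

\section{Local positivity}

We now prove \eqref{eq:goal}. Given $Y_0$, let $q$ be divisible by $B$ and by every positive integer up to $Y_0^2$. Let $T$ be a large constant. Taking $\cD$ to be the set of divisors of $q$ in \eqref{eq:model} gives the nonnegative function
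\[
 f^\flat(n)=\E\bigl[q\1_{n\equiv\bn\ (q)}\,T\rho(T\log(n/\bn))\bigr].
\]
For $r,m,|\tau|\le Y_0$, the coefficients of $f^\flat$ and $f^\sharp$ differ only in the factors $\check\rho(\tau/T)$ and $\check\rho(\tau/Q)$. Both are $1+O(Y_0/T)$. If $T$ is large in terms of $Y_0$, Lemmas~\ref{lem:replace} and \ref{lem:tail} therefore give
\[
 \E_w\Lambda_w(f)=\E_w\Lambda_w(f^\flat)+O(Y_0^{-c})+o(1).
\]
So the next lemma, with $Y_0$ large, completes the proof of Proposition~\ref{prop:count}.

\begin{lemma}[A uniform lower bound]
There is $c_1>0$, independent of $q$ and of $T\ge1/\eps_0$, such that $\E_w\Lambda_w(f^\flat)\ge c_1+o(1)$ whenever $\eps_1$ is small enough in terms of $q$ and $T$.
\end{lemma}

\begin{proof}
Fix the outcome $(W,M_0)$. This fixes $M$ and the forms $\psi_i$. Let $\bn_1,\dots,\bn_t$ be independent copies of $\bn$. Splitting into residue classes gives $\Lambda_w(f^\flat)=\E[\mathfrak S^\flat\mathfrak J^\flat]+o(1)$, where
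\begin{align*}
 \mathfrak S^\flat&=q^t\Pr_z\bigl(\psi_i(z)/w_i'\equiv\gamma_i\bn_i\ (q)\text{ for all }i\ \big|\ w_i'\mid\psi_i(z)\text{ for all }i\bigr),\\
 \mathfrak J^\flat&=M^{-d}\int\prod_iT\rho\Bigl(T\log\frac{\psi_i(z)}{w_i\bn_i}\Bigr)\,dz.
\end{align*}
In $\mathfrak J^\flat$, replace $w_i$ by $M_0\exp s_i$. The total cost is $O(q^tT^{t+1}\eps_1)$, and $\mathfrak J^\flat$ no longer depends on $\gamma$.

By nonnegativity we may restrict to the event that the $\bn_i$ are pairwise coprime and all congruent to $g$ modulo $q_0$. Its probability is at least
\[
 q_0^{-t}-t^2\sum_{p\in\cP_1}p^{-2+2\eta}\ge q_0^{-t}/2,
\]
because $j_1$ is large.

The average of $\mathfrak S^\flat$ over $\gamma$ is a product over $p\mid q$. The factor at $p$ is the probability that each $\psi_i/w_i'$ lies in the orbit of $\bn_i$ under the permitted units, divided by the product of the densities of these orbits. By hypothesis (b), the primes dividing $B$ together contribute at least $B^{-d}$.

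Let $p\nmid B$. Then $p>2t$, and the $\psi_i$ are pairwise independent and uniform on $\Z_p$. If $p$ divides none of the $w_i'\bn_i$, the factor is at least
\[
 (1-t/p)(1-1/p)^{-t}=1+O(p^{-2}).
\]
Otherwise $p$ divides exactly one of them, and it does so to the first power. Conditioning on that form and using a union bound shows that the factor is at least $1-t/p$. The primes of this second kind have reciprocal sum $O(t)$. Thus $\E_\gamma\mathfrak S^\flat\gg1$, uniformly in $q$ and $s$.

By hypothesis (a), there is a ball of radius $\gg M$ on which $|\log(\psi_i(z)/M)-s_i^0|<2\eps_0$ for all $i$. We also have $|\log(\bn_i/X)|\le\eps_0$ and $1/T\le\eps_0$. On this ball, the average over $s$ of the integrand of $\mathfrak J^\flat$ is therefore exactly $(8\eps_0)^{-t}$. Hence $\E_s\mathfrak J^\flat\gg1$, uniformly in $T$.
\end{proof}

\section{Prescribed ratios along linear forms}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
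Take $\lambda$ from Lemmas~\ref{lem:fixed} and \ref{lem:four}. After a unimodular change of variables and the removal of unused variables, the $L_i$ have joint rank $d$. Let $\Delta_1$ be a constant as in \eqref{eq:eij} for these forms, and put $a_i=L_i(z_0)$. Apply Lemma~\ref{lem:random} with $y_0>2tq_0\Delta_1\prod_ia_i$.

Lemma~\ref{lem:fixed}(ii) gives pairwise coprime $E_i\equiv1\pmod{q_0}$, free of $\cP_0$ and of the primes up to $y_0$, such that $F(a_i)F(E_i)/r_i$ is independent of $i$. By choosing the $s_i$ in that lemma, we can also make $(1/E_i)_i$ proportional to a point of $\cB$.

On the lattice where $a_iE_i\mid L_i(z)$ for all $i$, put $\psi_i=L_i/(a_iE_i)$. We use these forms for every $(M,g)$, with $\Delta_0=\Delta_1\prod_ia_iE_i$ and $B=q_0\Delta_0(2t)!$. A real multiple of $z_0$ gives hypothesis (a) of Proposition~\ref{prop:count}.

Hypothesis (b) can be checked one prime at a time. For $p\le y_0$, lift $g$ to a $p$-adic unit and take $z=gz_0$, so that $\psi_i(z)=g/E_i$. Any other prime of $B$ divides exactly one $E_i$. At such a prime the forms are pairwise independent and $p>t$. So we can make $L_i(z)=E_i$ in $\Z_p$ while all the other forms are units.

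Proposition~\ref{prop:count} now gives $x^{d-\eps}$ points of size $O(x)$ with $F(L_i(z))=F(a_i)F(E_i)M$ for all $i$. These points satisfy \eqref{eq:pattern}. The upper bound is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patterns}]
Points on a fixed hyperplane number $O(x^{d-1})$ and may be discarded. For (i), take the forms $a+ib$ for $0\le i<k$, with all $r_i=1$ and $z_0=(1,0)$.

For (ii), take the distinct coordinate forms on the lattice of solutions. They are pairwise nonproportional, because $x=cy$ is not partition regular for $c\ne1$. The assertion is immediate if there are at most two of them. Otherwise take $r_i=1$, and let $z_0$ be a solution that is monochromatic for the finite colouring $\lambda\circ F$.

For (iii), take the forms $L_I(z)=\sum_{i\in I}z_i$. By Folkman's theorem there are positive integer vectors $z_0,z_1$ such that $\lambda(F(L_I(z_0)))$ and $\lambda(L_I(z_1))$ are both independent of $I$. Apply the theorem with $r_I=L_I(z_1)$.
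\end{proof}

\section{Amicable tuples and proof of the main theorem}

Let $F=\sigma$ and $t=k$, and write $I(n)=\sigma(n)/n$. We look for tuples $a_i=DK_in_i$, where the three factors of each $a_i$ are pairwise coprime, $\sigma(K_i)=S$ and $\sigma(n_i)=M$. The amicable equations then reduce to
\begin{equation}\label{eq:amicable}
 K_1n_1+\dots+K_kn_k=SM\,I(D).
\end{equation}
The common factor $D$ will let us control the right side at a set $\cL$ of primes. Each $\ell\in\cL$ multiplies $I(D)$ by nearly $\ell/(\ell-1)$, so $\cL$ must be small. This is where the bound $|\cG|\le4$ is needed.

\begin{lemma}[Coefficients]\label{lem:seed}
There are a set $\cL$ of prime divisors of $q_0$, containing $2$, and pairwise coprime integers $K_1,\dots,K_k$ free of $\cL$, with a common value $\sigma(K_i)=S$, such that
\[
 q'\mid\sum_iK_i,\qquad P:=\prod_{\ell\in\cL}\frac\ell{\ell-1}<\frac1S\sum_iK_i.
\]
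Here $q'$ is the largest divisor of $q_0$ free of $\cL$.
\end{lemma}

\begin{proof}
It suffices to find $\cL$, pairwise coprime integers $b_i$ free of $\cL$ with equal $\sigma$-values, and units $g_i$ modulo $q_0$, such that
\[
 P<\sum_i1/I(b_i),\qquad q'\mid\sum_ib_ig_i,\qquad\pi(g_i)=0\text{ for all }i.
\]
Indeed, we may then take $K_i=b_iE_i$, with $E_i$ from Lemma~\ref{lem:fixed}(ii) for $r_i=1$ and $s_i=0$.

At each odd prime, $\sum b_ig_i=0$ has a solution in $p$-adic units, since at least two of the $b_i$ are units. Use such solutions for the components of the $g_i$ outside $\cL$. The components at $\cL$ remain free. For $p\mid q_0$, let $\cG^{(p)}$ be the image under $\pi$ of the $p$-component of $(\Z/q_0\Z)^\times$. Since $|\cG|\le4$, any sum of these subgroups is already the sum of at most two of them.

If $k\ge4$, take $b_i=1$. Let $\cL$ consist of $2$ and at most two primes whose subgroups generate the image of $\pi$. The free components can be chosen to make $\pi(g_i)=0$, and $P\le2\cdot\frac32\cdot\frac54<4$.

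Let $k=3$, and put $\cG'=\sum_{p\ne3}\cG^{(p)}$. The image of $\cG^{(3)}$ in $\cG/\cG'$ has order $1$, $2$ or $3$.

If the order is at most $2$, the map from the $3$-component to $\cG/\cG'$ factors through reduction modulo $3$. Take $b_i=1$ and use $(1,1,-2)$ at the prime $3$. Then $\pi(g_i)\in\cG'$. Let $\cL$ consist of $2$ and at most two primes other than $3$ whose subgroups generate $\cG'$. The free components again make $\pi(g_i)=0$, and $P\le2\cdot\frac54\cdot\frac76<3$.

If the order is $3$, then $|\cG|=3$ and $\cG'=0$. So $\pi(g)=0$ exactly when $g\equiv\pm1\pmod9$. Take $\cL=\{2\}$ and
\[
 (b_1,b_2,b_3)=(5\cdot59,\ 17\cdot19,\ 359).
\]
Each has divisor sum $360$, and $\sum_i1/I(b_i)=977/360>2$. Moreover $-295+323+359=9\cdot43$. Hence there is a $3$-adic solution congruent to $(-1,1,1)$ modulo $9$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the data of Lemma~\ref{lem:seed}, and apply Lemma~\ref{lem:random} with $y_0$ very large. The open interval $\mathcal I=\{\sum K_iy_i:y\in\cB\}$ then lies above $SP$. Choose a squarefree $D_0$, free of $\cP_0$ and coprime to $q_0\prod K_i$, with $SP\,I(D_0)\in\mathcal I$. This is possible because the available primes have divergent reciprocal sum.

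Put $m_0=\prod_{\ell\in\cL}\ell(\ell-1)$ and $q_1=(q_0/q')\prod_{\ell\in\cL}\ell^{m_0}$. Let $\mathcal R$ contain one very large prime outside $\cP_0$ from each reduced class modulo $q_1$. Let $B$ be the product of $q_0(2k)!\,D_0\prod K_i$, the primes of $\mathcal R$, and a very high power of each $\ell\in\cL$.

Given a multiple $M$ of $B$ and a unit $g$ modulo $q_0$, we define $D$ as follows. For $\ell\in\cL$, let $e_\ell$ be the least multiple of $m_0$ exceeding $v_\ell(SM\sigma(D_0))$, and put $D_1=\prod\ell^{e_\ell}$. Since $m_0\mid e_\ell$, the number $\sigma(D_1)$ is $1$ modulo every prime of $\cL$. So $N_0=SM\,I(D_0D_1)$ satisfies
\[
 -m_0\le v_\ell(N_0)\le-1\qquad(\ell\in\cL).
\]
Represent $g$ by an integer. The rational number $\zeta=g\sum K_i/N_0$ lies in $\ell\Z_\ell$ for each $\ell\in\cL$. Choose $r\in\mathcal R$ with $r\equiv(\zeta-1)^{-1}\pmod{q_1}$, so that $I(r)\equiv\zeta\pmod{q_1}$. Put
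\[
 D=D_0D_1r,\qquad N=SM\,I(D)=N_0I(r).
\]
By the choice of $r$, and because $q'D_0r\mid M$, the number $N$ is an integer and
\begin{equation}\label{eq:target}
 N\equiv g\sum_iK_i\pmod{q_0}.
\end{equation}
Since $r$ and the $e_\ell$ are large, we also have $N/M\in\mathcal I$.

The integer solutions of $\sum K_in_i=N$ form a coset of a fixed lattice of rank $d=k-1$. Let $\psi_i^{M,g}$ be its coordinate functions. Because $k\ge3$, condition \eqref{eq:eij} holds with $\Delta_0=\prod K_i$. Hypothesis (a) of Proposition~\ref{prop:count} is the statement that $N/M\in\mathcal I$.

For hypothesis (b), first let $p\mid q_0$. Set $n_i=g$ except at one index with $p\nmid K_i$, and solve in $\Z_p$ for the remaining variable. By \eqref{eq:target}, it lies in the required class. Any other prime of $B$ is odd and divides at most one $K_i$, so the equation has a solution in $p$-adic units. The Chinese remainder theorem gives (b).

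Proposition~\ref{prop:count} now supplies one pair $(M,g)$, and hence one $D$, with at least $x^{k-1-\eps}$ solutions of \eqref{eq:amicable} in which $\sigma(n_i)=M$, $n_i\le4x$ and $(n_i,B)=1$. For each of them, the integers $a_i=DK_in_i$ satisfy
\[
 \sigma(a_i)=\sigma(D)SM=DN=a_1+\dots+a_k.
\]
Only $O(x^{k-2})$ of these tuples have two equal entries. Finally $D\ll(M,B^\infty)\le x^\eps$, so $a_i\ll x^{1+\eps}$. As $\eps$ is arbitrary, $A_k(x)\ge x^{k-1-o(1)}$.
\end{proof}

\section{Conclusion}

From Theorem~\ref{thm:smooth} we have obtained the exponent of the number of amicable $k$-tuples for every $k\ge3$. We have also obtained the exponent for every soluble system \eqref{eq:pattern}. Two questions remain. The first is whether $\cG$ is trivial for $\sigma$. If it is not, then $\lambda(p+1)$ is a periodic function of the prime $p$ outside a thin set, which we expect to be impossible. The second is the case $k=2$. There the vectors \eqref{eq:eij} do not exist, and Gowers norms no longer control the count.

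\end{document}
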